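\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\one}{\mathbf{1}_{\sU}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\col}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divv}{div}
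\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{The Rayleigh-Taylor instability for curved interfaces with local energy balance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two ideal incompressible fluids under gravity, initially at rest and separated by a smooth interface, in two or three dimensions and at any Atwood number. If the interface is Rayleigh-Taylor unstable at every point, we construct infinitely many bounded Euler flows that satisfy the local energy inequality and mix in a zone of width of order $t^2$. To leading order their coarse grained density is the profile found by Gebhard and Kolumb\'an for the flat interface, with gravity replaced by a local acceleration. The dissipation is prescribed exactly and may vanish. For general interfaces, including bubbles and drops, we prove a dichotomy for velocities in $L^3$: either the configuration is flat and stable, and the rest state is the only locally dissipative solution, or there are infinitely many mixing solutions that conserve energy locally.
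\end{abstract}

\section{Introduction}

A heavy fluid resting on a light one is subject to the Rayleigh-Taylor instability: the two fluids penetrate each other in a turbulent layer whose width grows like $t^2$. For ideal fluids the motion is governed by the inhomogeneous incompressible Euler equations
\begin{align}\label{eq:euler}
\begin{split}
\partial_t(\rho v)+\divv(\rho v\otimes v)+\nabla p&=-\rho ge_n,\\
\divv v&=0,\\
\partial_t\rho+\divv(\rho v)&=0
\end{split}
\end{align}
on $\Omega\times(0,T)$, with $v\cdot\vec n=0$ on $\partial\Omega$. Here $g>0$, $n\in\{2,3\}$, and $\Omega$ is a smooth bounded domain or a channel $\T^{n-1}\times(-L,L)$. The dissipation $\nu$ of a weak solution is defined by
\begin{align}\label{eq:energy}
\partial_t\Big(\frac12\rho\abs v^2+\rho gx_n\Big)+\divv\Big(\Big(\frac12\rho\abs v^2+\rho gx_n+p\Big)v\Big)=\nu,
\end{align}
and the local energy inequality requires $\nu\le0$. We write $E(t)$ for the total energy $\int_\Omega\frac12\rho\abs v^2+\rho gx_n\,dx$. Weak solutions are defined in Appendix \ref{sec:defs}. They always have $v\in L^3$ and bounded pressure.

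Gebhard and Kolumb\'an \cite[Theorem 1.1]{GK} constructed mixing solutions with $\nu\le0$ from a horizontal interface in the channel. Their coarse grained flows depend only on $x_n$ and $t$, and the fluid outside the mixing zone stays at rest. A curved interface sets the whole fluid in motion at once. It also creates a shear across the interface, and the evolution of a sharp interface is ill-posed outside the analytic class \cite{Ebin,Sulem}. The purpose of this article is to remove the flatness assumption.

Let $\Gamma\subset\Omega$ be a compact connected $\mathcal C^\infty$ hypersurface without boundary that splits $\Omega$ into two components $\Omega_\pm$. Let $N$ be its unit normal pointing into $\Omega_+$. For $0<\rho_-<\rho_+$ we consider the data
\begin{align}\label{eq:data}
\rho_0=\rho_\pm\ \text{ in }\Omega_\pm,\qquad v_0=0.
\end{align}
The initial pressure $p_0\in H^1(\Omega)$ is determined, up to a constant, by
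\[
\divv(\rho_0^{-1}\nabla p_0)=0\ \text{ in }\Omega,\qquad \rho_0^{-1}\nabla p_0\cdot\vec n=-ge_n\cdot\vec n\ \text{ on }\partial\Omega.
\]
It is smooth up to the boundary in each of $\Omega_\pm$. Both $p_0$ and $\rho_0^{-1}\partial_Np_0$ have the same trace from the two sides of $\Gamma$, so we can define
\[
\beta:=-\rho_0^{-1}\partial_Np_0,\qquad G:=\nabla_\Gamma p_0\qquad\text{on }\Gamma.
\]
The interface is Rayleigh-Taylor unstable where $\beta>0$, and $G$ drives the shear. For the flat unstable interface $\beta=g$ and $G=0$.

Next we recall the profile of \cite{GK}. Put $\xi_-=\rho_-/\rho_+-1$, $\xi_+=\rho_+/\rho_--1$, $J=[\xi_-,\xi_+]$, and for $\xi\in J$
\begin{align}\label{eq:profile}
M(\xi):=\rho_++\rho_--\sqrt{\frac{\rho_+\rho_-}{1+\xi}},\qquad a(\xi):=\frac{(\rho_+-M)(M-\rho_-)}{\rho_++\rho_--M}.
\end{align}
We extend $M$ continuously by $\rho_-$ and $\rho_+$, and $a$ by zero.

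To describe the mixing zone we use freely falling normal coordinates $(\alpha,r)\in\Gamma\times\R$, defined for small $t$ and $x$ near $\Gamma$ by
\[
x+\tfrac12gt^2e_n=\alpha+rN(\alpha).
\]
Given a smooth $c>0$ on $\Gamma$ and a smooth $\zeta(\alpha,t)=\frac12\beta(\alpha)t^2+O(t^4)$, we set
\begin{align}\label{eq:zone}
\xi:=\frac{2(r-\zeta(\alpha,t))}{c(\alpha)t^2},\qquad \sU:=\{0<t<T,\ \xi_-<\xi<\xi_+\}.
\end{align}
We say that a solution \emph{mixes in $\sU$} if it has two properties. First, each of the values $\rho_\pm$ is taken on a set of positive measure in every space-time ball in $\sU$. Second, on each side of $\sU$ the solution is a smooth irrotational flow of the corresponding pure fluid.

\begin{theorem}\label{thm:unstable}
Assume $\beta>0$ on $\Gamma$. Let $\lambda\in(0,1/2)$, $\kappa\in[0,1)$ and $c=\lambda\beta$. There are $T>0$, a function $\zeta$ as above and infinitely many weak solutions of \eqref{eq:euler}--\eqref{eq:data} which mix in $\sU$, satisfy $\abs v\le Ct$, and have the dissipation
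\begin{align}\label{eq:nu}
\nu=-\kappa\lambda(1-2\lambda)\beta^2\,t\,a(\xi)\le0.
\end{align}
A sequence of their densities converges weakly$^*$ to a function $\bar\rho$ with $\bar\rho=M(\xi)+O(t^2)$ uniformly in $\sU$. For almost every $t$,
\begin{align}\label{eq:total}
E(t)-E(0)=-\kappa\lambda^2(1-2\lambda)\frac{(\rho_+-\rho_-)^3}{24\rho_+\rho_-}\,t^4\int_\Gamma\beta^3\,d\alpha+O(t^6).
\end{align}
\end{theorem}

The second theorem makes no assumption on the sign of $\beta$.

\begin{theorem}\label{thm:general}
Let $\Gamma$ be any interface as above.
\begin{enumerate}[(i)]
\item If $\Gamma$ is horizontal with the heavy fluid below, then $(\rho,v)=(\rho_0,0)$ for every weak solution of \eqref{eq:euler}--\eqref{eq:data} with $\nu\le0$.
\item In every other case, let $c>0$ be a sufficiently small constant, and let $d\ge0$ be a constant that is sufficiently small depending on $c$. There are $T>0$, $\zeta$ and infinitely many weak solutions which mix in $\sU$ and have $\nu=-d\,t\,a(\xi)$. They satisfy $\abs v\le C/t$.
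\item If $\beta>0$ at every zero of $G$, the solutions in (ii) can be chosen with $\abs v\le Ct$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:main}
a) For $\Gamma=\{x_n=0\}$ in the channel, with the heavy fluid on top, the error terms in Theorem \ref{thm:unstable} vanish and $T$ is limited only by the walls; see Remark \ref{rem:flat}. Then $\bar\rho$ is the entropy solution $\bar\rho_\lambda$ of \cite{GK}, and \eqref{eq:nu} reads $\nu=\kappa\nu_\lambda$ in their notation. Taking $\kappa$ close to $1$ gives \cite[Theorem 1.1]{GK}. The choices $\kappa=0$ and $d=0$ give solutions that satisfy the local energy \emph{equality}.

b) By Schauder theory for transmission problems, $\beta\in\mathcal C^0$ depends continuously on $\rho_+/\rho_-$ and on $\Gamma$ in the $\mathcal C^2$ topology. For equal densities $\beta=gN\cdot e_n$. Consider smooth graphs in the channel with the heavy fluid on top. Theorem \ref{thm:unstable} then applies at any Atwood number if the graph is $\mathcal C^2$-close to a flat one, and it applies to any graph if the Atwood number is small enough.

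c) Bubbles and drops are covered by Theorem \ref{thm:general}(ii). They are not covered by (iii), because Hopf's lemma gives an extremum of $p_0|_\Gamma$ at which $\beta<0$. We do not prove that such data admit solutions which have $\nu\le0$ and are also bounded up to $t=0$. We do obtain solutions with $\abs v\le Ct$ and non-increasing total energy for all data in (ii); see Remark \ref{rem:weak}.
\end{remark}

\subsection{Falling coordinates}

As in \cite{GKSz,GK}, we remove gravity by setting $y=x+\frac12gt^2e_n$ and
\[
\mu(y,t)=\rho(x,t),\qquad w(y,t)=v(x,t)+gte_n,\qquad q(y,t)=p(x,t).
\]
The new unknowns live on $\sD=\{(y,t):y-\frac12gt^2e_n\in\Omega,\ 0<t<T\}$. They solve \eqref{eq:euler} and \eqref{eq:energy} with $g=0$ and with the same $\nu$; see Appendix \ref{sec:defs}. On the moving wall the boundary condition is
\begin{align}\label{eq:wall}
(w-gte_n)\cdot\vec n=0.
\end{align}
We also regard $\sU$ as a subset of $\sD$.

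\subsection{The differential inclusion}

We use the formulation of \cite{GK}. Let $z=(\mu,w,m,h,\Sigma)$, where $\mu$ is a scalar, $w,m,h$ are vectors and $\Sigma$ is a symmetric matrix, and write $e=\frac12\tr\Sigma$. The Euler equations with dissipation $\nu$ consist of the linear system
\begin{align}\label{eq:linear}
\begin{gathered}
\partial_tm+\divv\Sigma+\nabla q=0,\qquad \divv w=0,\\
\partial_t\mu+\divv m=0,\qquad\partial_te+\divv h=\nu,
\end{gathered}
\end{align}
and the requirement that $z$ takes its values in
\[
K(q):=\{z:\ \mu\in\{\rho_-,\rho_+\},\ m=\mu w,\ \Sigma=\mu w\otimes w,\ h=(e+q)w\}.
\]
For $\rho_-<\mu<\rho_+$ we introduce volume fractions, phase velocities and a Reynolds stress by
\begin{align}\label{eq:phases}
\begin{gathered}
\theta_+=1-\theta_-=\frac{\mu-\rho_-}{\rho_+-\rho_-},\qquad u_\pm=\frac{m-\rho_\mp w}{\mu-\rho_\mp},\\
R=\Sigma-\sum_\pm\rho_\pm\theta_\pm u_\pm\otimes u_\pm.
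\end{gathered}
\end{align}
Note that $w=\sum_\pm\theta_\pm u_\pm$ and $m=\sum_\pm\rho_\pm\theta_\pm u_\pm$.

\subsection{Statement of results 1 -- Convex integration}

\begin{definition}\label{def:sub}
Let $\sigma\in\{1,-1\}$, and let $\sU\subset\sD$ be open and at positive distance from the wall. A bounded triple $(z,q,\nu)$ is a \emph{subsolution of order $\sigma$} with mixing zone $\sU$ if the following hold.
\begin{enumerate}[(i)]
\item It solves \eqref{eq:linear} weakly, with initial values $\mu=\rho_0$, $m=0$, $e=0$.
\item Almost everywhere outside $\sU$ we have $z\in K(q)$. Near the wall $(z,q)$ is smooth and satisfies \eqref{eq:wall}.
\item There is an open set $\sU'\subset\sU$ of full measure on which $(z,q)$ is continuous, $\rho_-<\mu<\rho_+$, and, for some constant $C$,
\begin{align}\label{eq:bounds}
\abs{u_\pm}\le Ct,\qquad C^{-1}t^2\id\le R\le Ct^2\id,\qquad\abs{h-qw}\le Ct^{2+\sigma}.
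\end{align}
\end{enumerate}
\end{definition}

The following is a time-localized form of the convex integration theorem of \cite{GK}.

\begin{proposition}\label{prop:ci}
Every subsolution of order $\sigma$ gives rise to infinitely many weak solutions of \eqref{eq:euler}--\eqref{eq:data} with its pressure and its dissipation. They agree with the subsolution outside $\sU$, take both densities on sets of positive measure in each ball in $\sU$, and satisfy $\abs v\le Ct^\sigma$ in $\sU$. A sequence of their densities converges weakly$^*$ to the density of the subsolution.
\end{proposition}

\subsection{Statement of results 2 -- Subsolutions}

In addition to \eqref{eq:profile} we need
\begin{gather*}
b(\xi):=\frac{(\rho_+-M)(M-\rho_-)}{\rho_+\rho_-M},\qquad I_a:=\int_Ja\,d\xi,\qquad I_b:=\int_Jb\,d\xi,\\
C_*:=2n\abs J\max_J\frac aM.
\end{gather*}
The main work of the paper is the proof of the next statement.

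\begin{proposition}\label{prop:sub}
Let $\vartheta\in\{0,1\}$, let $c>0$ and $d\ge0$ be smooth functions on $\Gamma$, and define
\[
W:=I_a\,(c\beta-2c^2-d)+\vartheta I_b\abs G^2.
\]
Assume one of the following.
\begin{enumerate}[(a)]
\item $W>\vartheta C_*c\abs G$ on $\Gamma$. In this case put $\sigma=1$.
\item $c$ is constant and $\abs\Gamma^{-1}\int_\Gamma W\,d\alpha>\vartheta C_*c\max_\Gamma\abs G$. In this case put $\sigma=-1$.
\end{enumerate}
Then there are $T>0$, $\zeta$ and a subsolution of order $\sigma$ with mixing zone \eqref{eq:zone} and dissipation $\nu=-d\,t\,a(\xi)$. In $\sU$ it satisfies $\mu=M(\xi)+O(t^2)$. On each side of $\sU$ it is a smooth irrotational flow of the pure fluid with $\abs w\le Ct$.
\end{proposition}

The function $W$ measures the energy available to the layer. Its first term is the released potential energy, less the cost of moving the fluids past each other and less the dissipation. The second term is gained from the shear when $\vartheta=1$, in which case the two phases have the same leading tangential velocity. In case (b) energy is carried along the layer to the places where $W$ is too small. This transport is responsible for the bound $C/t$.

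We never solve an evolution equation for $\zeta$. Its coefficient of order $t^4$ is found from one elliptic transmission problem, which balances the normal forces on the layer to leading order. All remaining forces are absorbed by small motions of the two fluids relative to each other inside the layer (Lemma \ref{lem:correction}). This step only involves integration in $r$ and in $t$. It has no solvability condition, and its loss of tangential derivatives is harmless because it is performed only once.

\subsection{Related results}

The treatment of the Euler equations as a differential inclusion is due to De Lellis and Sz\'ekelyhidi \cite{DS1,DS2}. Sz\'ekelyhidi applied it to flat vortex sheets \cite{SzKH} and to the flat Muskat problem \cite{SzIPM}. The local energy inequality was built into the inclusion in \cite{GKEE,Mark,GK}. For constant density, solutions whose total energy never exceeds its initial value have recently been obtained for every $L^2$ datum on the torus \cite{Adm}.

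\subsubsection{Rayleigh-Taylor mixing}

The first mixing solutions were constructed by Gebhard, Kolumb\'an and Sz\'ekelyhidi \cite{GKSz}, for large Atwood numbers and with a global energy inequality. The Boussinesq case is treated in \cite{GKB,GHK}. The article \cite{GK} covers all Atwood numbers and the local inequality, and the Boussinesq limit of its selection principle was studied by Kolumb\'an and Oroszki \cite{KO}. To our knowledge, all previous Rayleigh-Taylor mixing solutions start from a horizontal interface. From \cite{GK} we take the differential inclusion, the results on its hull and the profile \eqref{eq:profile}.

\subsubsection{Curved interfaces}

For the Muskat problem, curved mixing zones were obtained by Castro, C\'ordoba and Faraco \cite{CCF}, and for bubbles and turned interfaces by Castro, Faraco and Mengual \cite{CFM}. F\"orster and Sz\'ekelyhidi \cite{FS} observed that it suffices to match finitely many Taylor coefficients in time and to absorb the rest into the subsolution. We use this idea. Mengual and Sz\'ekelyhidi \cite{MS} implemented it for curved vortex sheets in the homogeneous two-dimensional Euler equations, by joining potential flows across a thin layer that carries a Reynolds stress. Their construction is the closest to ours. In the recent work of Luna-Velasco and Mengual \cite{LM} on the Muskat problem with viscosity jump, the zone opens at a rate proportional to the Saffman-Taylor function, which is analogous to our choice $c=\lambda\beta$.

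\section{Convex integration}\label{sec:ci}

\subsection{Hull and perturbation results}

We state the two facts that we use from \cite{GK}, numbered as in its arXiv version. For $\rho_-<\mu<\rho_+$ put
\[
T_\pm:=\frac{\rho_\pm}2\abs{u_\pm}^2,\qquad H:=h-(e+q)w-\frac{T_+-T_-}{\rho_+-\rho_-}(m-\mu w).
\]
Let $K_\gamma(q)=K(q)\cap\{e\le\gamma\}$, and let $U_\gamma(q)$ be the interior of its convex hull. Expanding \eqref{eq:phases} shows that $R=\frac2ne\id-\tilde M(z)$, where $\tilde M$ is the matrix of \cite[Section 1.3]{GK}. Thus \cite[Proposition 2.11, Remark 2.13]{GK} with $\varepsilon=1$ reads as follows.

\begin{lemma}[\cite{GK}]\label{lem:hull}
For each $C_0>0$ there is $\gamma=\gamma(C_0,\rho_\pm)$ such that $z\in U_\gamma(q)$ whenever $\rho_-<\mu<\rho_+$, $\max\{e,T_+,T_-\}\le C_0$ and $\abs H<\lambda_{\min}(R)$.
\end{lemma}

By the homogeneous system we mean \eqref{eq:linear} with $q=0$ and $\nu=0$. The second fact is the Baire category statement on which \cite[Theorem 2.14]{GK} rests. It is obtained there from \cite[Lemma 2.1, Corollary 2.5]{GK} through the framework of \cite[Theorem 5.1]{SzIPM} and \cite{CGSW}.

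\begin{lemma}[\cite{GK}]\label{lem:baire}
Let $\sO$ be a bounded open space-time set. Let $(z,q)$ be bounded and continuous on $\sO$, with $z\in U_\gamma(q)$ at every point. Denote by $X_0$ the set of $\tilde z\in\mathcal C_c^\infty(\sO)$ that solve the homogeneous system and satisfy $z+\tilde z\in U_\gamma(q)$ on $\sO$. Let $X$ be the weak $L^2$ closure of $X_0$. Then the $\tilde z$ with $z+\tilde z\in K_\gamma(q)$ almost everywhere form a residual subset of the compact metrizable space $X$.
\end{lemma}

\subsection{Localization in time}

\begin{proof}[Proof of Proposition \ref{prop:ci}]
Let $t_i=2^{-i}T$ and $\sO_i=\sU'\cap\{t_{i+1}<t<t_i\}$ for $i\ge0$. By \eqref{eq:bounds} we have $\abs H\le Ct^{2+\sigma}$. Hence, for $V=C_1t_i^\sigma$ with $C_1$ large and independent of $i$,
\[
\max\{e,T_\pm\}\le V^2,\qquad\abs H<V\lambda_{\min}(R)\qquad\text{on }\sO_i.
\]
The rescaling
\[
t\mapsto Vt,\qquad(\mu,w,m,h,\Sigma,q)\mapsto\Big(\mu,\frac wV,\frac mV,\frac h{V^3},\frac\Sigma{V^2},\frac q{V^2}\Big)
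\]
preserves the homogeneous system and the constraints. Lemma \ref{lem:hull} with $C_0=1$ therefore gives $z\in U_{\gamma V^2}(q)$ on $\sO_i$, with $\gamma$ independent of $i$. We apply Lemma \ref{lem:baire} on $\sO_i$.

For a ball in $\sO_i$, consider the $\tilde z\in X$ for which $\mu+\tilde\mu$ equals $\rho_+$ almost everywhere in the ball. They form a closed set that is disjoint from $X_0$, hence nowhere dense. The same holds for $\rho_-$. Using countably many balls, we find $\tilde z_i\in X$, arbitrarily close to $0$ in the weak topology, such that $z_i=z+\tilde z_i$ lies in $K(q)$ almost everywhere in $\sO_i$ and takes both densities in every ball. Its velocity satisfies $\abs{w_i}\le Ct_i^\sigma$.

Since $e$ is a linear function of $z$, we can also require $\int_{\sO_i}e_i\le2\int_{\sO_i}e\le Ct_i^2\abs{\sO_i}$. Then
\[
\int_{\sO_i}\abs{w_i}^3\le Ct_i^{2+\sigma}\abs{\sO_i},
\]
which is summable in $i$.

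Extended by zero, each $\tilde z_i$ solves the homogeneous system in all of space-time. On $K(q)$ we have $\abs{z_i}\le C(1+\abs{w_i}^3)$, so $\sum_i\tilde z_i$ converges in $L^1$. Thus $z+\sum_i\tilde z_i$ solves \eqref{eq:linear} with the same $q$, $\nu$ and initial values. It lies in $K(q)$ almost everywhere and its velocity is in $L^3$. By Appendix \ref{sec:defs} it yields a weak solution.

Letting every $\tilde z_i$ tend weakly to $0$ gives solutions whose densities converge weakly$^*$ to $\mu$. Since $\rho_-<\mu<\rho_+$ on $\sU'$, infinitely many of them are distinct.
\end{proof}

\section{Application to curved interfaces}\label{sec:sub}

We fix $\vartheta,c,d$ as in Proposition \ref{prop:sub} and work in the falling frame. The time $T$ will be decreased finitely many times. For functions of $(\alpha,t)$, the symbol $O(t^i)$ now means $t^i$ times a smooth function on $\Gamma\times[0,T]$.

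\subsection{Normal coordinates and the profile}

Near $\Gamma$ write $y=\alpha+rN(\alpha)$. Let $B=\id+r\nabla_\Gamma N$, a symmetric map on $T_\alpha\Gamma$, and let $j=\det B$, so that $dy=j\,d\alpha\,dr$. The operators $\nabla_\Gamma$, $\divv_\Gamma$ and $\partial_t$ are taken at fixed $r$. Functions on $\Gamma$ are extended independently of $r$, and we write $\bar p$ for this extension of $p_0|_\Gamma$. For a scalar $u$ and a vector field $V=V_NN+V_\parallel$,
\begin{align}\label{eq:div}
\nabla u=\partial_ru\,N+B^{-1}\nabla_\Gamma u,\qquad j\divv V=\partial_r(jV_N)+\divv_\Gamma(jB^{-1}V_\parallel).
\end{align}
Let $S=\tau\otimes N+N\otimes\tau+QN\otimes N$ with $\tau$ tangential. Since $\divv N=\partial_rj/j$ and $(\tau\cdot\nabla)N=B^{-1}(\partial_rB)\tau$, we have
\begin{align}\label{eq:divS}
jB(\divv S)_\parallel=\partial_r(jB\tau),\qquad j(\divv S)_N=\partial_r(jQ)+\divv_\Gamma(jB^{-1}\tau).
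\end{align}

Put $\hat M=\rho_++\rho_--M$, and define $\tilde M(\xi)=M(\xi)-\rho_\pm$ for $\pm\xi>0$. (The matrix $\tilde M(z)$ of Section \ref{sec:ci} will not appear again.) The functions $\tilde M,a,b$ are supported in $J$ and vanish at $\xi_\pm$, and $M'>0$ on $J$. On $J$ we have
\[
\hat M^2=\frac{\rho_+\rho_-}{1+\xi},\qquad a=\rho_++\rho_--\hat M-\frac{\rho_+\rho_-}{\hat M},\qquad b=\frac{\hat M}{\rho_+\rho_-}-\frac1M.
\]
Hence $a'=-\xi M'$. Since $\tilde M$ jumps only at $\xi=0$, it follows that
\begin{align}\label{eq:identities}
a'=-\xi\tilde M'\ \text{ in distributions},\qquad\int_J\tilde M\,d\xi=0,
\end{align}
where the second identity is obtained by integrating the first. The substitution $u=\sqrt{1+\xi}$ gives $I_a=(\rho_+-\rho_-)^3/(3\rho_+\rho_-)$.

\subsection{The outer flow}

For a surface $\Gamma_t=\{r=\zeta(\alpha,t)\}$ we write
\[
N_t=j(N-B^{-1}\nabla_\Gamma\zeta),\qquad\cV=j\,\partial_t\zeta,
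\]
evaluated at $r=\zeta$. These are its normal and its normal speed, weighted by the area element. We denote by $\sD_\pm$ the two parts into which the surfaces $\Gamma_t$ divide $\sD$.

\begin{lemma}\label{lem:outer}
Let $\eta,\pi\in\mathcal C^\infty(\Gamma)$ with $\int_\Gamma\eta\,d\alpha=0$. There are $\zeta=\frac12\beta t^2+O(t^4)$ and irrotational solutions $(\rho_\pm,w^\pm,q^\pm)$ of the Euler equations without gravity in $\sD_\pm$ with the following properties. They satisfy \eqref{eq:wall}, and on $\Gamma_t$
\begin{align}\label{eq:jumps}
w^-\cdot N_t=\cV,\qquad w^+\cdot N_t=\cV+t^3\eta,\qquad q^+-q^-=t^2\pi+O(t^4).
\end{align}
Moreover, $w^\pm/t$ and $q^\pm$ are smooth functions of $(y,t^2)$ up to the boundary. At $t=0$ they equal $-\nabla p_0/\rho_\pm$ and $p_0$.
\end{lemma}

\begin{proof}
Let $s=t^2$. For $\chi\in\mathcal C^\infty(\Gamma)$ with mean zero, to be chosen below, define $\zeta$ by
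\[
\int_0^\zeta j\,dr=\tfrac12s\beta+s^2\chi.
\]
Then $\cV=t(\beta+4s\chi)$. Put $\eta^+=\eta$ and $\eta^-=0$. On the two sides of $\Gamma_t$ we solve
\[
\Delta\psi^\pm=0,\qquad\nabla\psi^\pm\cdot N_t=\beta+s(4\chi+\eta^\pm)\ \text{ on }\Gamma_t,\qquad\nabla\psi^\pm\cdot\vec n=ge_n\cdot\vec n\ \text{ on the wall}.
\]
For $s=0$ these problems are solved by $-p_0/\rho_\pm$. The total flux does not depend on $s$, because $\chi$ and $\eta$ have mean zero. So the problems are solvable for all small $s$.

Let $\phi$ be a cutoff that equals $1$ near $\Gamma$ and is supported in a tubular neighbourhood. We pull the problems back to $\Omega_\pm$ by the diffeomorphisms
\[
\Phi_s(x)=x+\phi\,\zeta N+\tfrac12(1-\phi)gse_n,
\]
and we normalize $\int_\Gamma\psi^\pm\circ\Phi_s\,d\alpha=-\rho_\pm^{-1}\int_\Gamma p_0\,d\alpha$. This gives uniquely solvable Neumann problems in divergence form on fixed domains, with coefficients and data that are smooth in $s$. By elliptic regularity and the implicit function theorem in each Sobolev space, $\psi^\pm\circ\Phi_s$ is smooth on $\overline{\Omega_\pm}\times[0,s_0]$. We set
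\[
w^\pm=t\nabla\psi^\pm,\qquad q^\pm=-\rho_\pm\Big(\psi^\pm+2s\,\partial_s\psi^\pm+\frac s2\abs{\nabla\psi^\pm}^2\Big).
\]
By Bernoulli's law these are Euler flows. They have all the stated properties except possibly the last one in \eqref{eq:jumps}.

On $\Gamma_t$ we have $q^+-q^-=sf_\chi+O(s^2)$ for some $f_\chi\in\mathcal C^\infty(\Gamma)$. The function $\chi$ enters $\Phi_s$ only at order $s^2$, and it enters the data at order $s$. Hence its contribution to $\partial_s\psi^\pm|_{s=0}$ is $4\psi_\chi^\pm$. Here $\psi_\chi^\pm$ is harmonic in $\Omega_\pm$, has mean zero on $\Gamma$, and has normal derivatives $\partial_N\psi_\chi^\pm=\chi$ on $\Gamma$ and $0$ on $\partial\Omega$. Consequently
\[
f_\chi=f_0-12\,(\rho_+\psi_\chi^+-\rho_-\psi_\chi^-)|_\Gamma.
\]

Now consider the transmission problem for harmonic functions $\varphi^\pm$ in $\Omega_\pm$ with zero normal derivative on $\partial\Omega$ and
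\[
\partial_N\varphi^+=\partial_N\varphi^-,\qquad 12\,(\rho_+\varphi^+-\rho_-\varphi^-)=f_0-\pi\qquad\text{on }\Gamma.
\]
For the unknown $u=\rho_\pm\varphi^\pm$ this is the equation $\divv(\rho_0^{-1}\nabla u)=0$ with a prescribed smooth jump. It has a solution by the Lax-Milgram lemma, and the solution is smooth on each side. Choose $\chi=\partial_N\varphi^\pm$, which has mean zero by the divergence theorem. Then $\varphi^\pm-\psi_\chi^\pm$ are constants, so $f_\chi-\pi$ is constant. We remove this constant by adding a multiple of $t^2$ to $q^+$.
\end{proof}

We apply the lemma with
\begin{align}\label{eq:etapi}
\eta=-\tfrac12\vartheta I_b\divv_\Gamma(cG),\qquad\pi=\tfrac32I_ac^2.
\end{align}
This fixes $\zeta$, and with it $\xi$ and $\sU$. Let $(\mu^\sharp,w^\sharp,q^\sharp)$ equal $(\rho_\pm,w^\pm,q^\pm)$ in $\sD_\pm$. Complete it to a tuple $z^\sharp\in K(q^\sharp)$. Write $\delta=\delta(r-\zeta)$, $[q]=q^+-q^-$ and $e^+=\frac12\rho_+\abs{w^+}^2$. From \eqref{eq:div} and \eqref{eq:jumps} we get
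\begin{align}\label{eq:sharp}
\begin{split}
j\divv w^\sharp&=t^3\eta\,\delta,\\
j(\partial_t\mu^\sharp+\divv m^\sharp)&=\rho_+t^3\eta\,\delta,\\
j(\partial_tm^\sharp+\divv\Sigma^\sharp+\nabla q^\sharp)&=(\rho_+t^3\eta\,w^++[q]N_t)\,\delta,\\
j(\partial_te^\sharp+\divv h^\sharp)&=\big((e^++q^+)t^3\eta+[q]\cV\big)\,\delta.
\end{split}
\end{align}
We will cancel these sources by modifying $(z^\sharp,q^\sharp)$ inside $\sU$.

\subsection{A linear problem in the layer}

Let $\ell=ct^2/2$, so that $r=\zeta+\ell\xi$. Let $r_-,r_0,r_+$ be the values of $r$ at $\xi=\xi_-,0,\xi_+$. For an integer $i$ we define two classes.
\begin{itemize}
\item $\cP_i$ consists of the functions $t^i\varphi(\alpha,\xi,t)$, where $\varphi$ vanishes for $\xi\notin J$ and is smooth on $\Gamma\times[\xi_-,0]\times[0,T]$ and on $\Gamma\times[0,\xi_+]\times[0,T]$. Jumps at $\xi=\xi_-,0,\xi_+$ are allowed.
\item $\cQ_i$ consists of the distributions $u+\sum_{\iota\in\{-,0,+\}}\gamma_\iota(\alpha,t)\,\delta(r-r_\iota)$ with $u\in\cP_i$ and $\gamma_\iota=O(t^{i+2})$.
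\end{itemize}
For vectors and matrices these notions apply to the Cartesian components. An element of $\cP_i$ \emph{vanishes at the edges} if $\varphi=0$ at $\xi=\xi_\pm$. An element of $\cQ_i$ is \emph{edge-free} if $\gamma_\pm=0$. We write
\[
\col f=\int f\,dr,\qquad\partial_r^{-1}f=\int_{-\infty}^rf\,dr'.
\]
The bracket commutes with $\partial_t$ and $\divv_\Gamma$, and it annihilates $r$-derivatives.

The functions $t\partial_t\xi$, $\nabla_\Gamma\xi$, $t^2\partial_r\xi$ and $r/t^2$ are smooth in $(\alpha,\xi,t)$, and $r_\iota=O(t^2)$. The chain rule therefore gives the following rules.
\begin{enumerate}[(R1)]
\item $\partial_t\cP_i\subset\cQ_{i-1}$, $\nabla_\Gamma\cP_i\subset\cQ_i$ and $\partial_r\cP_i\subset\cQ_{i-2}$. The derivatives of a function that vanishes at the edges are edge-free.
\item If $f\in\cQ_i$, then $\col f=O(t^{i+2})$. If also $\col f=0$, then $\partial_r^{-1}f\in\cP_{i+2}$, and this primitive vanishes at the edges when $f$ is edge-free.
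\item Multiplication by a smooth function of $(\alpha,r,t)$ preserves both classes. Multiplication by $j-1$ or $B-\id$ raises the index by two.
\end{enumerate}
Fix $\omega\in\mathcal C_c^\infty((\xi_-,\xi_+))$ with $\int\omega=1$. Put $\omega_\ell=\ell^{-1}\omega(\xi)\in\cP_{-2}$, so that $\col{\omega_\ell}=1$.

\begin{lemma}\label{lem:correction}
Let $F_0\in\cQ_1$ be an edge-free scalar and let $F\in\cQ_2$ be a vector field. There are $\check\mu\in\cP_2$, $\check m\in\cP_3$ and a symmetric $\check S\in\cP_4$ such that
\[
\partial_t\check\mu+\divv\check m=F_0,\qquad\partial_t\check m+\divv\check S=F.
\]
Moreover, $\check\mu$ is supported in $\{\xi\in\supp\omega\}$ and $\check m$ vanishes at the edges.
\end{lemma}

\begin{proof}
We look for $\check\mu=j^{-1}\varrho$ and $\check m=j^{-1}(B^{-1}V+V_0N)$. We take $\check S$ of the form in \eqref{eq:divS} with $\tau=j^{-1}B^{-1}U$ and $Q=j^{-1}U_0$. Here $V$ and $U$ are tangential. By \eqref{eq:div} and \eqref{eq:divS} the system becomes
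\begin{align}
\partial_tV+\partial_rU&=jBF_\parallel,\label{eq:c1}\\
\partial_t\varrho+\divv_\Gamma(B^{-2}V)+\partial_rV_0&=jF_0,\label{eq:c2}\\
\partial_tV_0+\divv_\Gamma(B^{-2}U)+\partial_rU_0&=jF_N.\label{eq:c3}
\end{align}
We solve these equations in turn. In each use of $\partial_r^{-1}$ below, the argument has zero bracket by construction.

Equation \eqref{eq:c1} holds for
\[
V=\omega_\ell\int_0^t\col{jBF_\parallel}dt'\in\cP_3,\qquad U=\partial_r^{-1}(jBF_\parallel-\partial_tV)\in\cP_4.
\]
Next, $f=jF_0-\divv_\Gamma(B^{-2}V)$ belongs to $\cQ_1$ and is edge-free. So \eqref{eq:c2} is solved by the pair
\[
\varrho_1=\omega_\ell\int_0^t\col f\,dt'\in\cP_2,\qquad V_1=\partial_r^{-1}(f-\partial_t\varrho_1)\in\cP_3,
\]
and $V_1$ vanishes at the edges.

The force that remains in \eqref{eq:c3} is $f_N=jF_N-\partial_tV_1-\divv_\Gamma(B^{-2}U)\in\cQ_2$. We balance it by displacing mass across the layer. Let
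\[
u=\omega_\ell\int_0^t\int_0^{t'}\col{f_N}dt''\,dt'\in\cP_4.
\]
This function has no jumps and is supported in $\{\xi\in\supp\omega\}$. Define
\[
\varrho=\varrho_1-\partial_ru\in\cP_2,\qquad V_0=V_1+\partial_tu\in\cP_3,\qquad U_0=\partial_r^{-1}(f_N-\partial_t^2u)\in\cP_4.
\]
The terms containing $u$ cancel in \eqref{eq:c2}, and \eqref{eq:c3} now holds.
\end{proof}

\subsection{Volume, mass and momentum}

The leading modifications in the layer are
\begin{align*}
w_*&=t\Big(\frac{\tilde M}{\rho_+\rho_-}+\vartheta b\Big)G,\qquad\qquad m_*=t\,(\beta\tilde M-ca)N,\\
\Sigma_*&=t^2\big(\beta^2\tilde M+(c^2-2\beta c)a\big)N\otimes N-t^2\Big(\frac{\tilde M}{\rho_+\rho_-}+\vartheta b\Big)G\otimes G,
\end{align*}
with the profiles evaluated at $\xi$. We have $w_*,m_*\in\cP_1$ and $\Sigma_*\in\cP_2$, and all three vanish at the edges.

\textbf{Volume.} By \eqref{eq:identities}, $\col{w_*}=\frac12\vartheta I_bt^3cG$. By the choice of $\eta$ in \eqref{eq:etapi}, the edge-free distribution $\divv_\Gamma w_*+t^3\eta\delta\in\cQ_1$ has zero bracket. Put
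\[
\tilde w=j^{-1}\Big(Bw_*-\partial_r^{-1}(\divv_\Gamma w_*+t^3\eta\delta)\,N\Big).
\]
Then $\tilde w-w_*\in\cP_3$, the field $\tilde w$ vanishes at the edges, and
\begin{align}\label{eq:wtilde}
j\divv\tilde w=-t^3\eta\,\delta,\qquad j\,\nabla\bar p\cdot\tilde w=G\cdot w_*.
\end{align}
In particular $\divv(w^\sharp+\tilde w)=0$.

\textbf{Mass.} Let $F_0=-\partial_t(\mu^\sharp+\tilde M)-\divv(m^\sharp+m_*)$. The chain rule and \eqref{eq:identities} give
\[
\partial_t\tilde M=-(\partial_t\zeta+ct\xi)\,\partial_r\tilde M,\qquad\partial_r(m_*\cdot N)=(\beta t+ct\xi)\,\partial_r\tilde M.
\]
Together with \eqref{eq:sharp} this yields
\[
-jF_0=\rho_+t^3\eta\,\delta+j(\beta t-\partial_t\zeta)\,\partial_r\tilde M+(m_*\cdot N)\,\partial_rj.
\]
Since $\beta t-\partial_t\zeta=O(t^3)$, we conclude that $F_0\in\cQ_1$ and that $F_0$ is edge-free.

\textbf{Momentum.} Consider
\[
X=\partial_t(m^\sharp+m_*)+\divv(\Sigma^\sharp+\Sigma_*)+\nabla q^\sharp.
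\]
By \eqref{eq:jumps} and $N_t=N+O(t^2)$, the source in the third line of \eqref{eq:sharp} equals $t^2\pi N\delta$ modulo $\cQ_2$. The divergence of the $G\otimes G$ part of $\Sigma_*$ contains only tangential derivatives, so it lies in $\cQ_2$. Using \eqref{eq:divS} and (R3), we obtain $X-X_0N\in\cQ_2$, where
\[
X_0=t^2\pi\,\delta+\partial_t(m_*\cdot N)+\partial_r(N\cdot\Sigma_*N)\in\cQ_0.
\]
By the choice of $\pi$ in \eqref{eq:etapi},
\[
\col{X_0}=t^2\pi-\partial_t(tc\,\ell I_a)=t^2\pi-\tfrac32I_ac^2t^2=0.
\]
Hence $P=-\partial_r^{-1}X_0$ belongs to $\cP_2$, and $F=-X-\nabla P$ belongs to $\cQ_2$.

We apply Lemma \ref{lem:correction} to $F_0$ and $F$. With a smooth function $k(\alpha,t)$ that is still free, we define
\begin{align}\label{eq:subsolution}
\begin{gathered}
\mu=\mu^\sharp+\tilde M+\check\mu,\qquad w=w^\sharp+\tilde w,\qquad m=m^\sharp+m_*+\check m,\\
\Sigma=\Sigma^\sharp+\Sigma_*+\check S+kt^2\one\id,\qquad q=q^\sharp+P-kt^2\one.
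\end{gathered}
\end{align}
For every $k$, these fields solve the first three equations of \eqref{eq:linear}.

\subsection{The Reynolds stress}

All identities in this subsection are meant on $\sU$. By Lemma \ref{lem:outer},
\begin{align}\label{eq:outerexp}
w^\sharp=t\,(\beta N-G/\mu^\sharp)\ \bmod\cP_3,\qquad q^\sharp=\bar p\ \bmod\cP_2.
\end{align}
Since $1/\mu^\sharp=(\hat M+\tilde M)/(\rho_+\rho_-)$, we have $\mu=M+\check\mu$ and, modulo $\cP_3$,
\[
w=t\beta N-t\Big(\frac{\hat M}{\rho_+\rho_-}-\vartheta b\Big)G,\qquad m=t\,(\beta M-ca)N-tG.
\]
The correction $\check\mu\in\cP_2$ is supported away from the edges. So $\rho_-<\mu<\rho_+$ for small $T$.

Near $\xi=\xi_-$ we have $\mu-\rho_-=M-\rho_-$, which has a simple zero at $\xi_-$. The numerator $m-\rho_-w$ of $u_+$ also vanishes there, because $m^\sharp=\rho_-w^\sharp$ for $\xi<0$ and $m_*,\check m,\tilde w$ vanish at the edges. The same argument applies to $u_-$ at $\xi_+$. Dividing, we find $u_\pm\in\cP_1$ and
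\[
u_\pm=t\Big(\beta+c\,\frac{M-\rho_\pm}{\hat M}\Big)N-t\Big(\frac{1-\vartheta}{\rho_\pm}+\frac\vartheta M\Big)G\quad\bmod\cP_3.
\]

Let $\theta_\pm^0$ be the volume fractions that correspond to $\mu=M$, and put $\delta_\pm=(M-\rho_\pm)/\hat M$. A direct calculation gives
\[
\sum_\pm\theta^0_\pm\delta_\pm=0,\qquad\sum_\pm\rho_\pm\theta^0_\pm\delta_\pm=-a,\qquad\sum_\pm\rho_\pm\theta^0_\pm\delta_\pm^2=a,\qquad\sum_\pm\frac{\theta^0_\pm}{\rho_\pm}=\frac{\hat M}{\rho_+\rho_-}.
\]
Using $\vartheta\in\{0,1\}$, we deduce that modulo $\cP_4$
\begin{align*}
\sum_\pm\rho_\pm\theta_\pm u_\pm\otimes u_\pm&=t^2\big(\beta^2M+(c^2-2\beta c)a\big)N\otimes N+t^2\Big(\frac{\hat M}{\rho_+\rho_-}-\vartheta b\Big)G\otimes G\\
&\qquad-t^2\Big(\beta-\vartheta c\frac aM\Big)(G\otimes N+N\otimes G)\\
&=\Sigma^\sharp+\Sigma_*+t^2\vartheta c\frac aM(G\otimes N+N\otimes G).
\end{align*}
The last step uses \eqref{eq:outerexp}. Therefore
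\begin{align}\label{eq:R}
R=t^2\Big(k\id-\vartheta c\frac aM(G\otimes N+N\otimes G)\Big)\quad\bmod\cP_4.
\end{align}
The matrix $G\otimes N+N\otimes G$ has operator norm $\abs G$. Hence the first two bounds in \eqref{eq:bounds} hold for small $T$, provided that
\begin{align}\label{eq:kcond}
2n\abs J\,k(\alpha,0)>\vartheta C_*c\abs G\qquad\text{on }\Gamma.
\end{align}

\subsection{The local energy balance}\label{sec:energy}

It remains to choose $k$ and $h$. By \eqref{eq:subsolution},
\[
e=e^\sharp+e_*+\tfrac n2kt^2\one,\qquad\text{where }e_*=\tfrac12\tr(\Sigma_*+\check S)\in\cP_2.
\]
With $\nu=-d\,t\,a(\xi)$, consider
\[
Y=j\big(\partial_t(e^\sharp+e_*)+\divv(h^\sharp+\bar p\,\tilde w)-\nu\big),
\]
which does not depend on $k$. By \eqref{eq:sharp} and \eqref{eq:wtilde},
\[
Y=\big((e^++q^+-\bar p)t^3\eta+[q]\cV\big)\delta+\partial_t(je_*)+G\cdot w_*-j\nu.
\]
Thus $Y\in\cQ_1$. Up to $O(t^5)$, the brackets of the four terms are
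\[
\tfrac32I_ac^2\beta t^3,\qquad c\big((c^2-2\beta c)I_a-\vartheta I_b\abs G^2\big)t^3,\qquad\tfrac12\vartheta I_bc\abs G^2t^3,\qquad\tfrac12I_acd\,t^3.
\]
Adding them gives
\begin{align}\label{eq:budget}
\col Y=-\tfrac12cWt^3+O(t^5).
\end{align}
Let $\Lambda=\col{j\one}=\frac12c\abs Jt^2+O(t^4)$, and put
\[
Z=Y+\partial_t\big(\tfrac n2kt^2j\one\big)\in\cQ_1.
\]

In case (a) we define $k$ by
\[
\tfrac n2kt^2\Lambda=-\int_0^t\col Y\,dt'.
\]
Then $\col Z=0$. By \eqref{eq:budget}, $k$ is smooth and $2n\abs Jk(\alpha,0)=W(\alpha)$.

In case (b) we take $k=k(t)$, defined by
\[
\tfrac n2kt^2\int_\Gamma\Lambda\,d\alpha=-\int_0^t\int_\Gamma\col Y\,d\alpha\,dt'.
\]
Then $\int_\Gamma\col Z\,d\alpha=0$. Since $c$ is constant, $2n\abs Jk(0)=\abs\Gamma^{-1}\int_\Gamma W\,d\alpha$. In both cases \eqref{eq:kcond} is exactly the assumption of Proposition \ref{prop:sub}.

As $\Gamma$ is connected, the equation $\Delta_\Gamma\varphi=-\col Z$ has a unique solution with mean zero. It satisfies $\varphi=O(t^3)$, and $\varphi=0$ in case (a). Put $U=\omega_\ell\nabla_\Gamma\varphi\in\cP_1$. Then $Z+\divv_\Gamma U\in\cQ_1$ has zero bracket, and we can define
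\[
\check h=j^{-1}\Big(BU-\partial_r^{-1}(Z+\divv_\Gamma U)\,N\Big),\qquad h=h^\sharp+\bar p\,\tilde w+\check h.
\]
We have $\check h\in\cP_{2+\sigma}$ in both cases, and $j\divv\check h=-Z$. The latter identity says that $\partial_te+\divv h=\nu$. On $\sU$,
\begin{align}\label{eq:hbound}
h-qw=e^\sharp w^\sharp+(q^\sharp-q)w^\sharp+(\bar p-q)\tilde w+\check h\in\cP_{2+\sigma}.
\end{align}

\begin{proof}[Proof of Proposition \ref{prop:sub}]
We have solved \eqref{eq:linear} for $t>0$. The pair $(z,q)$ is bounded, and it equals $(z^\sharp,q^\sharp)$ outside $\sU$. The time slices of $\sU$ have measure $O(t^2)$, so $z(\cdot,t)\to(\rho_0,0,0,0,0)$ in $L^1$ as $t\to0$. A cutoff in time then gives the weak formulation with the required initial values. Part (ii) of Definition \ref{def:sub} and the description of the flow outside $\sU$ follow from Lemma \ref{lem:outer}.

The pair $(z,q)$ is smooth on $\sU'=\sU\setminus\{\xi=0\}$. The bounds \eqref{eq:bounds} follow from $u_\pm\in\cP_1$, \eqref{eq:R}, \eqref{eq:kcond} and \eqref{eq:hbound}. Finally, $\mu-M=\check\mu\in\cP_2$.
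\end{proof}

\begin{remark}\label{rem:flat}
Let $\Gamma=\{x_n=0\}$ with the heavy fluid on top, and let $\vartheta=0$ and $c,d$ be constant. Then $j=1$, $\zeta=\frac12gt^2$ and $\xi=2x_n/(ct^2)$. We may take $w^\sharp=gte_n$ and $q^\sharp=-\mu^\sharp gx_n+t^2\pi\mathbf 1_{\{x_n>0\}}$. It follows that $F_0=0$ and $F=0$, so the corrections from Lemma \ref{lem:correction} vanish. Moreover, \eqref{eq:budget} has no error term, $k$ is constant, and $R=kt^2\id$. The construction is therefore valid as long as $\sU$ stays away from the walls.
\end{remark}

\begin{remark}\label{rem:weak}
In case (b) we may instead take $\check h=-j^{-1}\partial_r^{-1}(Z-\omega_\ell\col Z)N\in\cP_3$. This gives a subsolution of order $1$ with dissipation $\nu+j^{-1}\omega_\ell\col Z$. The new dissipation need not have a sign, but it has the same spatial integral as $\nu$. Proposition \ref{prop:ci} does not use the sign of the dissipation. It therefore yields mixing solutions with $\abs v\le Ct$ whose total energy is non-increasing, and constant if $d=0$.
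\end{remark}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:unstable}]
Take $\vartheta=0$, $c=\lambda\beta$ and $d=\kappa\lambda(1-2\lambda)\beta^2$. Then
\[
W=I_a(1-\kappa)\lambda(1-2\lambda)\beta^2>0.
\]
Propositions \ref{prop:sub}(a) and \ref{prop:ci} give the solutions. Testing \eqref{eq:energy} with functions of $t$ shows that for almost every $t$
\[
E(t)-E(0)=\int_0^t\int_\Gamma\col{j\nu}d\alpha\,dt'=-\tfrac18I_at^4\int_\Gamma cd\,d\alpha+O(t^6),
\]
which is \eqref{eq:total}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
(i) Let $\Gamma=\{x_n=x^0\}$. Conservation of mass and $\nu\le0$ imply that for almost every $t$
\[
\int_\Omega\tfrac12\rho\abs v^2+g(\rho-\rho_0)(x_n-x^0)\,dx=E(t)-E(0)\le0.
\]
Both terms of the integrand are non-negative, because $\rho_-\le\rho\le\rho_+$. Hence $v=0$ and $\rho=\rho_0$.

(iii) Take $\vartheta=1$. By compactness there is $\varepsilon>0$ such that at each point of $\Gamma$ we have $\beta\ge\varepsilon$ or $\abs G\ge\varepsilon$. Young's inequality gives
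\[
W-C_*c\abs G\ge I_ac\beta+\tfrac12I_b\abs G^2-Cc^2-I_ad,
\]
with $C$ depending only on $n$ and $\rho_\pm$. In either alternative the right-hand side is positive if first $c$ and then $d$ is chosen small. Propositions \ref{prop:sub}(a) and \ref{prop:ci} apply.

(ii) Suppose that $G$ is not identically zero, and take $\vartheta=1$. As $c,d\to0$, the mean of $W$ tends to the mean of $I_b\abs G^2$, which is positive. So Propositions \ref{prop:sub}(b) and \ref{prop:ci} apply.

Suppose now that $G\equiv0$, and normalize $p_0=0$ on $\Gamma$. Then $u=p_0/\rho_0+gx_n$ belongs to $H^1(\Omega)$, and $\nabla u=\rho_0^{-1}\nabla p_0+ge_n$ is divergence-free and tangent to $\partial\Omega$. Thus $u$ is constant, and so $x_n$ is constant on $\Gamma$. This means that $\Gamma$ is horizontal and $\beta=gN\cdot e_n$. Since we are not in case (i), we have $\beta=g>0$, and (iii) applies.
\end{proof}

\appendix
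\section{Weak solutions and the change of frame}\label{sec:defs}

\begin{definition}
Let $\rho\in\{\rho_-,\rho_+\}$ almost everywhere, $v\in L^3(\Omega\times(0,T);\R^n)$ and $p\in L^\infty(\Omega\times(0,T))$. Put $\epsilon=\frac12\rho\abs v^2+\rho gx_n$. We call $(\rho,v,p)$ a weak solution of \eqref{eq:euler}--\eqref{eq:data} with dissipation $\nu$ if
\begin{align*}
\int_0^T\!\!\int_\Omega\rho v\cdot\partial_t\Phi+(\rho v\otimes v+p\id):\nabla\Phi-g\rho\Phi_n\,dx\,dt&=0,\\
\int_0^T\!\!\int_\Omega v\cdot\nabla\Psi\,dx\,dt&=0,\\
\int_0^T\!\!\int_\Omega\rho\,\partial_t\Psi+\rho v\cdot\nabla\Psi\,dx\,dt+\int_\Omega\rho_0\Psi(x,0)\,dx&=0,\\
\int_0^T\!\!\int_\Omega\epsilon\,\partial_t\Psi+(\epsilon+p)v\cdot\nabla\Psi\,dx\,dt+\int_\Omega\rho_0gx_n\Psi(x,0)\,dx&=-\nu[\Psi]
\end{align*}
for all $\Phi\in\mathcal C_c^\infty(\Omega\times[0,T);\R^n)$ and $\Psi\in\mathcal C_c^\infty(\overline\Omega\times[0,T))$.
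\end{definition}

The equivalence of the two frames is shown in \cite[Lemma A.4]{GK} for bounded velocities. The same calculation applies in $L^3$, as we now check. Let $\mathsf M$, $\mathsf P$ and $\mathsf E$ be the left-hand sides of the mass equation, of the momentum equation with $\rho ge_n$ moved to the left, and of \eqref{eq:energy}. Since $\partial_t|_y=\partial_t|_x-gt\,\partial_{x_n}$, the corresponding expressions for $(\mu,w,q)$ without gravity are
\[
\mathsf M,\qquad\mathsf P+gt\,\mathsf M\,e_n,\qquad\mathsf E+gt\,\mathsf P_n+\big(\tfrac12g^2t^2-gx_n\big)\mathsf M.
\]
These identities involve only products of smooth functions with the integrable densities and fluxes. They therefore hold in distributions on $\Omega\times[0,T)$, with the initial terms included. Hence the two systems are equivalent there, with the same $\nu$.

The solutions we construct are classical near $\partial\Omega$ and satisfy $v\cdot\vec n=0$. A partition of unity then admits test functions that do not vanish on $\partial\Omega$. In particular, the bounded solutions are also weak solutions in the sense of \cite[Definition A.1]{GK}.

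\end{document}
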